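# A short proof that Cohen–Macaulay symbolic powers characterize matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Minh–Trung, Varbaro and Terai–Trung on symbolic powers of Stanley–Reisner ideals, in the stronger form due to Lyle and Mantero. For a matroid, the facets of the polarized symbolic power are the heavy bases of another weighted matroid, and one basis exchange gives a vertex decomposition. For a non-matroid, one Mayer–Vietoris sequence shows that Serre's condition $(S_2)$ fails. The companion theorem on ordinary powers follows in a few lines.

## 1. Introduction

Let $k$ be a field, $R=k[x_1,\dots,x_n]$, and $\Delta$ a simplicial complex on $[n]$. We do not assume that $\Delta$ is pure or that every singleton is a face. We write $F+a$ and $F-a$ for adding and removing an element. **The letters $G$ and $H$ always denote facets of $\Delta$.**

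For $F\subseteq[n]$ put $P_F=(x_i: i\notin F)$. The Stanley–Reisner ideal of $\Delta$ and its symbolic powers are
$$I=\bigcap_G P_G,\qquad I^{(m)}=\bigcap_G P_G^m .$$
For monomials,
$$x^\alpha\in P_G^m\iff \sum_{i\notin G}\alpha_i\ge m. \tag{1}$$

By (1), the minimal monomial generators of $I^{(m)}$ have all exponents at most $m$. The *polarization* of $I^{(m)}$ is obtained by replacing each such generator $x^\beta$ by $\prod_i\prod_{0\le j<\beta_i}x_{i,j}$. It is the Stanley–Reisner ideal of a complex $\Delta^{(m)}$ on
$$V=[n]\times\{0,\dots,m-1\}.$$

We recall three definitions.

- $\Delta$ is a *matroid* if for all faces $X,Y$ with $|X|<|Y|$ there is $y\in Y\setminus X$ with $X+y\in\Delta$. Its facets are then called *bases* and its minimal nonfaces *circuits*.
- A complex $\Gamma$ is *vertex decomposable* [PB] if it is pure and either it is a simplex (possibly $\{\emptyset\}$), or it has a vertex $e$ such that the deletion $\operatorname{del}_\Gamma(e)$ and the link $\operatorname{lk}_\Gamma(e)$ are vertex decomposable and every facet of $\operatorname{del}_\Gamma(e)$ is a facet of $\Gamma$.
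- A ring $A$ satisfies $(S_2)$ if $\operatorname{depth}A_P\ge\min(2,\dim A_P)$ for all primes $P$.

**Theorem 1** ([LM, Theorems 1.2 and 3.1]). *The following are equivalent.*

- (a) *$R/I^{(m)}$ is Cohen–Macaulay for every $m\ge1$.*
- (b) *$\Delta^{(m)}$ is vertex decomposable for every $m\ge1$.*
- (c) *$R/I^{(m)}$ is Cohen–Macaulay for some $m\ge3$.*
- (d) *$R/I^{(m)}$ satisfies $(S_2)$ for some $m\ge3$.*
- (e) *$\Delta$ is a matroid.*

*In particular, none of these conditions depends on $k$.*

### Previous proofs

Minh and Trung [MT] proved (a)⇔(e) using Takayama's formula for local cohomology and linear programming. Varbaro [V] proved it independently using the symbolic fiber cone. Terai and Trung [TT] added (c) and (d), by an induction on links that relies on Takayama's formula and on the previously known one-dimensional case.

For a matroid, Bandari and Soleyman Jahan [BS] showed that the Alexander dual of the polarization has linear quotients, so that $\Delta^{(m)}$ is shellable. Rahmati-Asghar [RA] showed that $I^{(m)}$ is $0$-clean, an algebraic counterpart of vertex decomposability.

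Lyle and Mantero [LM] added (b) and gave an elementary proof of the whole theorem.

- For (e)⇒(b), they start from Faridi's decomposition of the polarization [F]. They check, using a lexicographic order and two cases, that its Alexander dual is weakly polymatroidal. They then quote the theorem that this implies vertex decomposability.
- For (d)⇒(e), they quote that polarization preserves $(S_2)$, and that $(S_2)$ is characterized by local connectedness of the Hochster–Huneke graph. They then run an induction using shortest locally connected paths in that graph.

In 2026, Hà and Minh [HM1, HM2] proved analogous characterizations for the modules $I^{(r)}/I^{(q)}$. The argument of [HM2] is the most direct earlier route we know from a non-matroid to a failure of Cohen–Macaulayness. It takes a standard three-vertex obstruction and the monomial $x_1^{q-1}x_2x_3$, computes the associated degree complexes, passes to the link of a maximal common face, and applies a relative Hochster–Takayama formula.

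### What is new

The theorem is known. Our contribution is a simpler proof of each of its two substantial implications.

**(e)⇒(b).** We observe that the facets of $\Delta^{(m)}$ are the bases of a single matroid whose weight exceeds a threshold. Complexes of this kind are vertex decomposable directly from the definition. No Alexander duality, monomial order, linear quotients or weakly polymatroidal ideals are needed.

The lemma we use is a weighted version of Provan and Billera's argument for matroids [PB], and we claim no priority for it. Related results on weighted or ordered bases appear in [MT, HS, Sa].

**(d)⇒(e).** We use the same obstruction and the same monomial as Hà and Minh [HM2]. We replace the degree complexes, the maximal face and the local cohomology formula by one colon ideal and the depth lemma, in the spirit of Hartshorne's connectedness theorem [Ha]. This contradicts $(S_2)$ directly. It needs no polarization, no dual graph, no induction on links, and no preliminary proof that $\Delta$ is pure.

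### Facts used

Besides basic facts about associated primes and matroids (basis exchange, duals, deletion and contraction; see [O]), the proof of Theorem 1 uses only the following textbook results.

- **(F1)** A vertex decomposable complex is shellable [PB], hence Cohen–Macaulay over every field [BH, Theorem 5.1.13].
- **(F2)** The quotient by a monomial ideal is Cohen–Macaulay if and only if the quotient by its polarization is [HH, Corollary 1.6.3].
- **(F3)** If $0\to M'\to M\to M''\to0$ is an exact sequence of finite modules over a Noetherian local ring, then $\operatorname{depth}M''\ge\min(\operatorname{depth}M'-1,\ \operatorname{depth}M)$ [BH, Proposition 1.2.9].

Facts (F1) and (F2) give (b)⇒(a), and (a)⇒(c)⇒(d) is trivial. It remains to prove (e)⇒(b) and (d)⇒(e).

## 2. Proof of (e)⇒(b)

**Lemma.** *Let $M$ be a matroid on a finite set $E$, let $w\colon E\to\mathbb R$, and let $t\in\mathbb R$. Call a basis $B$ heavy if $w(B):=\sum_{e\in B}w(e)>t$. If heavy bases exist, then the complex $\Gamma$ having them as facets is vertex decomposable.*

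*Proof.* The complex $\Gamma$ is pure. We use induction on $|E|$, and may assume that $\Gamma$ is not a simplex. Among the elements that lie in some but not all heavy bases, let $e$ have least weight. Fix a heavy basis $B'$ avoiding $e$.

Let $B$ be any heavy basis containing $e$. Basis exchange gives $f\in B'\setminus B$ such that $B-e+f$ is a basis. By the choice of $e$ we have $w(f)\ge w(e)$, so $B-e+f$ is heavy.

Hence the facets of $\operatorname{del}_\Gamma(e)$ are exactly the heavy bases avoiding $e$. They are facets of $\Gamma$, and they are the bases of $M\setminus e$ of weight greater than $t$. The facets of $\operatorname{lk}_\Gamma(e)$ are the bases of $M/e$ of weight greater than $t-w(e)$. Both complexes are vertex decomposable by induction. ∎

Now let $\Delta$ be a matroid. Let $N$ be the matroid on $V$ obtained from the dual matroid $\Delta^*$ by replacing each element $i$ by $m$ parallel copies $(i,j)$. That is, a subset of $V$ is independent in $N$ when it projects injectively onto an independent set of $\Delta^*$. The bases of $N$ are the sets
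$$\{(i,j_i): i\notin G\},\qquad G\text{ a facet of }\Delta,\quad 0\le j_i<m.$$
Give $(i,j)$ the weight $w(i,j)=j$.

For $W\subseteq V$, let $\alpha_i$ be the least $j$ with $(i,j)\in W$, and put $\alpha_i=m$ if there is none. The polarization of a minimal generator $x^\beta$ involves no variable indexed by $W$ exactly when $x^\beta$ divides $x^\alpha$. Together with (1), this gives
$$
\begin{aligned}
V\setminus W\in\Delta^{(m)}
&\iff x^\alpha\notin I^{(m)}\\
&\iff \textstyle\sum_{i\notin G}\alpha_i<m\ \text{ for some } G\\
&\iff W\text{ contains a basis of }N\text{ of weight less than }m.
\end{aligned}
$$
(This reproves the case of [F, Proposition 2.5] that we need.)

Taking complements, the facets of $\Delta^{(m)}$ are the bases of $N^*$ of weight greater than $w(V)-m$. Such bases exist, as one sees by taking all $j_i=0$. By the Lemma, $\Delta^{(m)}$ is vertex decomposable. ∎

## 3. Proof of (d)⇒(e)

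Suppose that $\Delta$ is not a matroid. Let $m\ge3$ and $A=R/I^{(m)}$. We find a prime $P$ with $\dim A_P\ge2$ and $\operatorname{depth}A_P\le1$.

**The obstruction.** There are a face $F$ and distinct $a,b,c\notin F$ with
$$F+a,\ \ F+b+c\in\Delta,\qquad F+a+b,\ \ F+a+c\notin\Delta. \tag{2}$$
This is standard [Sc, Theorem 39.1], and the proof is short. Choose faces $X,Y$ violating the matroid axiom with $|X\setminus Y|$ least. Clearly $X\not\subseteq Y$, so pick $a\in X\setminus Y$ and put $F=X-a$. By minimality we can augment $F$ twice from $Y$, obtaining a face $F+b+c$. Since $b,c\in Y\setminus X$, neither $X+b$ nor $X+c$ is a face.

**A colon ideal.** Split the facets containing $F$ according to whether they contain $a$, and put
$$J=\bigcap_{G\supseteq F+a}P_G^m,\qquad K=\bigcap_{H\supseteq F,\ a\notin H}P_H^m,\qquad u=x_a^{m-1}x_bx_c .$$
By (2), a facet $G\supseteq F+a$ contains neither $b$ nor $c$, so (1) gives $P_G^m:u=P_G^{m-2}$. If $a\notin H$, then $P_H^m:u$ equals $P_H$ when $b,c\in H$, and equals $R$ otherwise. By (2), every facet containing $F+b+c$ avoids $a$. Since $J$ and $K$ are monomial ideals and $u$ is a monomial,
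$$(J+K):u\;=\;(J:u)+(K:u)\;=\bigcap_{G\supseteq F+a}P_G^{m-2}\;+\bigcap_{H\supseteq F+b+c}P_H . \tag{3}$$
Both index sets are nonempty by (2), and $m-2\ge1$. So the ideal (3) is contained in $P_F$. Let $P\subseteq P_F$ be a minimal prime of it.

**Dimension.** By (3), $P$ contains $P_G+P_H$ for some $G\supseteq F+a$ and some $H\supseteq F+b+c$. As $b,c\in H\setminus G$, we have a chain of primes
$$P_H\subsetneq P_H+(x_b)\subsetneq P .$$
Thus $\dim A_P\ge2$.

**Depth.** Localize at $P$ the exact sequence
$$0\to R/(J\cap K)\to R/J\oplus R/K\to R/(J+K)\to0 .$$

- The left term becomes $A_P$. Indeed, since $P\subseteq P_F$, only facets containing $F$ contribute to $I^{(m)}R_P$.
- The middle term has positive depth at $P$. Its associated primes are minimal primes of $I$, and $P$ is not one of these.
- The right term has depth $0$ at $P$. Indeed, $P$ is associated to its submodule generated by $u$, which is isomorphic to $R/((J+K):u)$.

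By (F3), $\operatorname{depth}A_P\le1$. So $A$ fails $(S_2)$. This completes the proof of Theorem 1. ∎

**Remark 1.** The hypothesis $m\ge3$ is used only to make the first summand in (3) a proper ideal. It cannot be weakened: the pentagon is not a matroid, but its ring $R/I^{(2)}$ is Cohen–Macaulay (see [TT, §3]).

**Remark 2.** Purity is part of our definition of vertex decomposability, as in [PB] and implicitly in [LM]. It must be included for Theorem 1 to hold. For the non-matroid with $I=(x_1)\cap(x_2,x_3)$ we have $I^{(m)}=x_1^m(x_2,x_3)^m$. Shed the vertices $(1,j)$ in turn, and then apply Section 2 to $(x_2,x_3)^m$. This shows that every $\Delta^{(m)}$ is vertex decomposable in the nonpure sense.

## 4. Ordinary powers

The companion theorem [LM, Theorem 1.3] also has a short proof. In it, (i)⇔(v) is a case of a theorem of Cowsik and Nori [CN], conditions (ii) and (iii) are due to [TT], and (iv) is due to [LM]. The proof in [LM] uses simplification of matroids, star configurations and a double induction. Here the main step is to write down one monomial.

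Let $h$ be the height of $I$, and write $x_C=\prod_{i\in C}x_i$. The ideal $I$ is a complete intersection exactly when the minimal nonfaces of $\Delta$ are pairwise disjoint. It has the *König property* if it contains a regular sequence of $h$ monomials, that is, if $\Delta$ has $h$ pairwise disjoint minimal nonfaces.

**Theorem 2.** *The following are equivalent.*

- (i) *$R/I^m$ is Cohen–Macaulay for every $m\ge1$.*
- (ii) *$R/I^m$ is Cohen–Macaulay for some $m\ge3$.*
- (iii) *$R/I^m$ satisfies $(S_2)$ for some $m\ge3$.*
- (iv) *$\Delta$ is a matroid and $I$ has the König property.*
- (v) *$I$ is a complete intersection.*

*Proof.* If (v) holds, each $I^j/I^{j+1}$ is free over the Cohen–Macaulay ring $R/I$ [BH, Theorem 1.1.8], and (i) follows by induction on $m$. The implications (i)⇒(ii)⇒(iii) are trivial.

*(iii) implies (iv) and (v).* The ring $R/I^m$ has no embedded primes, so $I^m=I^{(m)}$. By Theorem 1, $\Delta$ is a matroid. It suffices to show that its circuits are pairwise disjoint.

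Suppose a circuit $C$ meets another circuit. Choose a circuit $D\ne C$ meeting $C$ with $|D\setminus C|$ least, and put
$$v=x_C^{\,m-1}\,x_{D\setminus C}.$$
Every facet omits some $e\in C$. It also omits an element of $(C\cup D)-e$, because that set contains a circuit: either $D$ itself, or one given by circuit elimination. By (1), $v\in I^{(m)}=I^m$. So $v$ is divisible by $x_{C_1}\cdots x_{C_m}$ for some circuits $C_i\subseteq C\cup D$.

The set $D\setminus C$ is a nonempty proper subset of $D$, so it contains no circuit. Hence every $C_i$ meets $C$. By the choice of $D$, every $C_i\ne C$ therefore contains $D\setminus C$. The variables indexed by $D\setminus C$ have exponent $1$ in $v$, so at least $m-1$ of the $C_i$ equal $C$. The remaining one must then lie in $D\setminus C$, a contradiction.

*(iv) implies (v).* The matroid $\Delta$ has rank $n-h$. Let $C_1,\dots,C_h$ be pairwise disjoint circuits, and suppose that $D$ is a further circuit. Pick $e_i\in C_i\setminus D$, and let $S=[n]\setminus\{e_1,\dots,e_h\}$. Then $S$ contains each $C_i-e_i$, so it spans each $e_i$. Being a spanning set of size $n-h$, it is a basis. But $S$ contains $D$, a contradiction. ∎
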